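\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{main}{Main Theorem}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sG}{\mathscr G}
\newcommand{\sV}{\mathscr V}
\newcommand{\sO}{\mathscr O}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\allowdisplaybreaks

\begin{document}
\title[The stable spacings of lamellar eutectic growth]
{The stable spacings of lamellar eutectic growth and the failure of the Jackson--Hunt--Cahn criterion}
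\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional free boundary problem, with triple junctions, which describes the directional solidification of a symmetric eutectic alloy. According to the Jackson--Hunt--Cahn criterion, lamellar fronts are unstable below the spacing $\lambda_m$ of minimum undercooling. We construct lamellar fronts, justify the Jackson--Hunt law, and prove that the criterion is false. For every contact angle, and in a gradient strong enough relative to the speed, fronts are linearly stable at arbitrarily small fractions of $\lambda_m$. For small contact angles we determine the stable set: both the long-wave and the oscillatory threshold are given by explicit formulas. The proof combines an a priori bound on the eigenvalues with a Lyapunov--Schmidt reduction which is uniform in the wave number and in the (small) P\'eclet number.
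\end{abstract}
\maketitle

\section{Introduction}
When a free boundary carries a periodic pattern, a basic question is to decide from the equations which periods can be observed. For eutectic alloys it goes back to Jackson and Hunt \cite{JH}. A melt pulled at speed $V$ through a temperature gradient $G$ freezes into alternating lamellae of two solid phases. Replacing the front by a straight line in the diffusion problem, they found that an array of period $\lambda$ grows at the mean undercooling
\begin{equation}\label{JH}
\Delta T_{\rm JH}=K_1V\lambda+K_2/\lambda ,
\end{equation}
which is smallest at $\lambda_m=(K_2/(K_1V))^{1/2}$. They also gave an argument, credited to Cahn, that the array loses its stability exactly when $\lambda$ drops below $\lambda_m$. This is the \emph{Jackson--Hunt--Cahn criterion}. It rests on the hypothesis that lamellae grow normally to the envelope of the front, as do the stability theories of Langer \cite{L} and of Datye and Langer \cite{DL}.

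There is good evidence against the criterion. Formal expansions, by Brattkus, Caroli, Caroli and Roulet for large $G$ \cite{BCCR,CCR} and by Chen and Davis \cite{CD}, put the threshold below $\lambda_m$. Akamatsu, Plapp, Faivre and Karma \cite{A02,A04} observed stable arrays well below $\lambda_m$, in experiments and in phase-field simulations of a symmetric alloy, and fitted an empirical correction to Langer's theory. They pointed out that the formal analyses do not account for their data, and left open the analysis of stability at small spacings in the sharp-interface model. At large spacings stability is lost through oscillations, which have been located numerically \cite{KS,FP2}. We know of no earlier existence or stability theorem for lamellar fronts.

We use the standard one-sided model (see \cite[Sect.~II]{FP}), without interface kinetics, for a symmetric alloy at the eutectic concentration $C_E$. The concentrations of the two solids differ from that of the adjacent liquid by $\mp C_*$, and the liquidus slopes are $\mp m_L$. The diffusivity is $D$, the Gibbs--Thomson coefficient is $\Gamma$, and the contact angle is $\theta\in(0,\pi/2)$. We measure lengths in units of $\ell=\lambda/(2\pi)$ and time in units of $\ell/V$, and we set
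\[
p=\frac{V\ell}{D},\qquad a=\ell\sqrt{\frac G\Gamma},\qquad s=\frac{m_LC_*V\ell^2}{D\Gamma}.
\]
In the frame of the isotherms the liquid occupies $z>h(t,x)$, with $h$ continuous, and its concentration is $C_E+pC_*u$. The triple junctions are the points $(x_j,z_j)$, $j\in\mathbb Z$, of the front, and $S=(-1)^j$ on $(x_j,x_{j+1})$. Diffusion, conservation of solute and the Gibbs--Thomson law give
\begin{align}
&p(u_t-u_z)=\Delta u\quad(z>h),\qquad u\to0\quad(z\to+\infty),\label{m1}\\
&h_xu_x-u_z=S(1+h_t)\qquad(z=h),\label{m2}\\
&-\frac{h_{xx}}{(1+h_x^2)^{3/2}}+a^2h+sSu=0\qquad(z=h,\ x\ne x_j).\label{m3}
\end{align}
Young's law fixes the three tangents at a junction up to a rotation $\vartheta_j$, and the solid--solid boundary is the path of the junction. Thus
\begin{equation}\label{m4}
\arctan h_x(t,x_j^\pm)=\vartheta_j\pm\theta,\qquad \dot x_j=-(1+\dot z_j)\tan\vartheta_j .
\end{equation}
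For this alloy $K_1=7\zeta(3)m_LC_*/(2\pi^3D)$ and $K_2=4\Gamma\sin\theta$, where $\zeta$ is the Riemann function. Hence
\[
s=\mu\sin\theta,\qquad \mu=\frac{2\pi\Lambda^2}{7\zeta(3)},\qquad\Lambda=\frac\lambda{\lambda_m}.
\]
We fix arbitrary $\theta_*\in(0,\pi/2)$, $a_*>0$, $\Lambda_*>1$ and always assume that
\begin{equation}\label{H}
\theta\le\theta_*,\quad a\ge a_*,\quad \Lambda_*^{-1}\le\Lambda\le\Lambda_*,\qquad
\e:=\frac\theta{\sqrt a}\le\e_0,\quad 0<pa\le\e_0 .
\end{equation}
This covers both small contact angles and the large gradients considered in \cite{BCCR,CCR}.

To describe the thresholds, put $t_a=a^{-1}\tanh(\pi a/2)$, $\om_a^2=2a^2t_a/(\pi-2t_a)$ and
\begin{equation}\label{R}
R(a,k)=\int_0^\infty\frac{t_b(\cosh\pi b-\cosh\pi a)-(1+\cos\pi k)(t_a-t_b)}{(b^2-a^2)(\cosh\pi b+\cos\pi k)}\,db .
\end{equation}
Then define
\[
\Lambda_c(a)=\Big(\frac{7\zeta(3)}{4R(a,0)}\Big)^{1/2},\qquad
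\Omega=\mu\beta-\alpha-\frac{\pi\om_a^2}{2\mu t_a}\,\frac{\sqrt{p\om_a/2}}{\theta^2},
\]
where
\[
\alpha=\frac{\pi\om_a^2}2-\frac1{t_a},\qquad
\beta=\frac4{\pi t_a}\sum_{m\ge1\text{ odd}}\frac1{m(a^2+m^2)}-\sum_{n\ge1}\frac{\om_a^2(a^2+4n^2+\om_a^2)}{n(a^2+4n^2)^2}.
\]
As in the criterion itself, stability refers to normal modes of arbitrary wave number (Definition \ref{def}). Our result reads as follows.

\begin{main}
There is $\e_0>0$ such that, under \eqref{H}, Problem \eqref{m1}--\eqref{m4} has a steady solution with $x_j=j\pi$ and with the following properties.
\begin{enumerate}[\rm(i)]
\item Its mean undercooling is $\Delta T_{\rm JH}\,(1+O(\theta a^{-1/4}+p))$.
\item There is $a_0$, depending only on $\theta_*,a_*,\Lambda_*$, such that it is stable whenever $a\ge a_0$.
\item For all $a^*,\delta_*>0$ there is $\theta_0>0$ such that, if $a\le a^*$ and $\theta,p\le\theta_0$, it is
\begin{align*}
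&\text{stable if}\quad\Lambda\ge\Lambda_c(a)+\delta_*\ \text{ and }\ \Omega\le-\delta_*,\\
&\text{unstable if}\quad\Lambda\le\Lambda_c(a)-\delta_*\ \text{ or }\ \Omega\ge\delta_*.
\end{align*}
\end{enumerate}
The function $\Lambda_c$ decreases strictly from $1$ to $0$ on $(0,+\infty)$, and $\Omega\le\mu\beta-\alpha<\frac2\pi(\Lambda^2-1)$.
\end{main}

By (i), the exact undercooling is smallest at $\lambda_m(1+o(1))$ as $\e_0\to0$. Now $pa=s\sqrt{G\Gamma}/(m_LC_*)$, and at fixed $\Lambda$ the number $a^2$ is proportional to $G/V$. So (ii) says that, for any contact angle and any gradient which is not too large, all the spacings between $\lambda_m/\Lambda_*$ and $\Lambda_*\lambda_m$ are stable at sufficiently low speed. By (iii), at small angles the criterion fails for every $a>0$ and is recovered only as $a\to0$. If $a\to0$ and $p/\theta^4\to0$, the stable range in (iii) tends to
\[
1<\Lambda<\Big(\frac{14\zeta(3)}{4\zeta(3)-9\zeta(5)/\pi^2}\Big)^{1/2}=2.087\ldots
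\]
For comparison, the simulations of \cite{FP2} show oscillations setting in near $2\lambda_m$. We do not treat asymmetric alloys or nonlinear stability.

Section \ref{s2} fixes the notation and Section \ref{s3} solves the diffusion problem over a flat front. The steady fronts are built in Section \ref{s4}, and the eigenvalue problem is set up in Section \ref{s5}. In Section \ref{s6} we bound the eigenvalues and reduce the problem to scalar equations. There we eliminate the bulk field by a Lyapunov--Schmidt splitting and read the front equation off the solvability condition, as was done for a smooth solidification front in \cite{BHL}. The scalar equations are solved in Section \ref{s7}. The appendix deals with the functions $R$, $\alpha$ and $\beta$.

\section{Notation and function spaces}\label{s2}
\subsection{Notation}
Positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $\theta_*,a_*,\Lambda_*$, unless we say otherwise. The number $\e_0$ will be decreased finitely many times. We put
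\[
\rho=\theta a^{-1/4}+p\sqrt a,\qquad\text{so that}\qquad \e\le C\rho,\quad\rho\le C\min\{\sqrt{\e_0},a^{-1/4}\}.
\]
An integral without limits is over $x\in(0,\pi)$, and $\|\cdot\|_r$ is the norm of $L^r(0,\pi)$. In such expressions a function of $(x,z)$ stands for its trace on the front.

We fix a smooth function $\eta(z)$ equal to $1$ for $z\le1/3$ and to $0$ for $z\ge2/3$. We also fix a smooth even function $\chi(x)$, nonincreasing for $x\ge0$, vanishing for $|x|\ge2\pi/3$, and such that $\sum_j\chi(x-j\pi)=1$. For a wave number $k$ we write
\[
q=e^{i\pi k},\qquad\chi_k(x)=\sum_jq^j\chi(x-j\pi).
\]
Thus $\chi_k=q^j$ for $|x-j\pi|\le\pi/3$. Sums over $\kappa$ run over $k+1+2\mathbb Z$.

\subsection{Function spaces}
Let $H$ be a function on $[0,\pi]$ with $H(0)=H(\pi)$, $\|H'\|_\infty\le C$ and $\|H\|_\infty$ small. We set
\[
\sO=\{0<x<\pi,\ H(x)<z<1\},\qquad \sV_k=\{w\in H^1(\sO):w(\pi,\cdot)=-q\,w(0,\cdot)\},
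\]
and denote by $\|\cdot\|$ the norm of $L^2(\sO)$. We identify $\sO$ with $(0,\pi)\times(0,1)$ by the uniformly bi-Lipschitz map $(x,z)\mapsto(x,z+\eta(z)H(x))$, whose differential differs from the identity by $O(|H|+|H'|)$. In particular $\|w\|_r\le C_r\|w\|_{H^1}$ for $r<\infty$. For $k\in[1/2,1]$ we let
\[
\sV_k^\perp=\Big\{v\in\sV_k:\int v\,e^{-i(k-1)x}=0\Big\}.
\]
On this subspace $\|v\|_{H^1}\le C\|\nabla v\|$.

The decaying solutions of \eqref{m1} proportional to $e^{\om t+i\kappa x}$ are the multiples of $e^{\om t+i\kappa x-\nu(\kappa)z}$, where
\[
\nu(\kappa)=p/2+(p^2/4+p\om+\kappa^2)^{1/2}.
\]
If $\Re\om\ge0$ and $\kappa$ is real, then
\begin{equation}\label{nu}
|\arg\nu(\kappa)|\le\pi/4,\qquad|\nu(\kappa)|\asymp p+|\kappa|+(p|\om|)^{1/2}.
\end{equation}
So the region $z>1$ can be replaced by an exact boundary condition. With $\hat w(\kappa)=\frac1\pi\int w(x,1)e^{-i\kappa x}$, we define
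\[
\fb(w,\phi)=\int_\sO\big(\nabla w\cdot\nabla\bar\phi+p(\om w-w_z)\bar\phi\big)+\pi\sum_\kappa\nu(\kappa)\hat w(\kappa)\overline{\hat\phi(\kappa)} .
\]

\begin{lemma}\label{coer}
If $k$ is real, $\Re\om\ge0$ and $T\ge0$, then
\[
|\fb(w,w)+T\om|\ge c\big(\|\nabla w\|^2+p(1+|\om|)\|w\|^2+T|\om|\big),\qquad w\in\sV_k.
\]
\end{lemma}
\begin{proof}
Apart from $-p\int_\sO w_z\bar w$, all the terms lie in one sector of opening $3\pi/4$, so their sum controls the sum of their moduli. The latter controls $p\|w\|^2$, because $|\nu|\ge p$ and $\|w\|^2\le C(\|\nabla w\|^2+\sum|\hat w(\kappa)|^2)$. The omitted term is at most $\sqrt p\,(\|\nabla w\|^2+p\|w\|^2)$.
\end{proof}

Given $U$ with $\|\nabla U\|\le C$ and a Lipschitz vector field $Z$, we also define
\begin{align*}
\fm(Z,\phi)={}&\int_\sO(\div Z-\nabla Z-\nabla Z^T)\nabla U\cdot\nabla\bar\phi\\
&-p\int_\sO(U_z\div Z-Z_z\cdot\nabla U+\om Z\cdot\nabla U)\bar\phi .
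\end{align*}
It satisfies
\begin{equation}\label{mb}
|\fm(Z,\phi)|\le C\|Z\|_{W^{1,\infty}}(\|\nabla\phi\|+p\|\phi\|)+Cp|\om|\,\|Z\|_{L^\infty}\|\phi\|.
\end{equation}

We shall need complex $k$ in a small fixed disc $|k|\le k_0$. Test functions are then taken in $\sV_{\bar k}$, and $|\kappa|$ means $(\kappa^2)^{1/2}$. After the factors $e^{ikx}$ and $e^{-ikx}$ are removed from the unknowns and from $\bar\phi$, all the forms act on fixed spaces, are holomorphic in $k$, and are $O(|k|)$ perturbations of their values at $k=0$.

\section{The flat approximation}\label{s3}
For $h=0$, $p=0$ and $x_j=j\pi$, Equations \eqref{m1}--\eqref{m2} are solved by the field of Jackson and Hunt,
\[
U_0=\frac4\pi\sum_{m\ge1\text{ odd}}\frac{e^{-mz}\sin mx}{m^2}.
\]
Its gradient has only logarithmic singularities, so it lies in $L^4$ of the rectangle. The trace $W_0$ of $U_0$ satisfies $W_0'=\frac2\pi\log\cot\frac x2$ on $(0,\pi)$ and $\int W_0=7\zeta(3)/\pi$. Let $\fb^0,\fm^0$ be the forms with $H=0$, $p=0$, $U=U_0$. The response to the displacements $q^j$ of the junctions is described by
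\[
w_k^0=\eta\chi_k\,\partial_xU_0+u_k,\qquad u_k=-\frac2\pi\sum_\kappa\frac{e^{i\kappa x-|\kappa|z}}{|\kappa|}.
\]
The term $\kappa=k-1$ blows up as $k\to1$. For $k\in[1/2,1]$, we denote by $v_k^0$ the function obtained by replacing its coefficient with the one for which the sum lies in $\sV_k^\perp$.

\begin{lemma}\label{flat}
For $k\in[0,1)$ or $|k|\le k_0$, the function $w_k^0$ is bounded in $C^1([0,\pi]\times[0,1])$, locally uniformly in $k$, and
\begin{gather}
\fb^0(w_k^0,\phi)+\fm^0((\eta\chi_k,0),\phi)=\int\chi_k'\bar\phi\quad\text{for all test functions }\phi,\label{fl}\\
w_k^0(0,0)=-\frac{4k^2}\pi\sum_{m\ge1\text{ odd}}\frac1{m(m^2-k^2)}.\label{w00}
\end{gather}
The functions $v_k^0$ are bounded in $C^1$ uniformly in $k\in[1/2,1]$ and satisfy \eqref{fl} for $\phi\in\sV_k^\perp$.
\end{lemma}
\begin{proof}
On $z=0$ we have $\partial_zu_k=2\sum_j(-q)^j\delta_{j\pi}$ and $\partial_z\partial_xU_0=-2\sum_j(-1)^j\delta_{j\pi}$. Hence $\partial_zw_k^0=0$ there. Since $w_k^0$ is harmonic near the junctions, it is smooth by reflection. Removing the term $\kappa=k-1$ changes the Neumann data by $\frac2\pi e^{i\kappa x}$ and leaves a function bounded in $L^2$. This gives the bound for $v_k^0$.

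Let $Z=(\eta\chi_k,0)$ and $\mathsf M=\div Z-\nabla Z-\nabla Z^T$, which vanishes near the junctions. As $U_0$ is harmonic, $\div(\mathsf M\nabla U_0)=-\Delta(Z\cdot\nabla U_0)=-\Delta w_k^0$. The second component of $\mathsf M\nabla U_0$ on $(0,\pi)\times\{0\}$ is $-\chi_k'$. An integration by parts gives \eqref{fl}. The same holds for $v_k^0$, since $\fb^0(e^{i\kappa x-|\kappa|z},\phi)=|\kappa|\int e^{i\kappa x}\bar\phi$ (for $k=1$, pass to the limit). Finally, $\partial_xU_0=-u_0$, so that $w_k^0(0,0)=-\frac2\pi\sum_{m\text{ odd}}(|m+k|^{-1}-|m|^{-1})$, which is \eqref{w00}.
\end{proof}

\section{Steady lamellar fronts}\label{s4}
\begin{theorem}\label{steady}
Problem \eqref{m1}--\eqref{m4} has a steady solution $x_j=j\pi$, $h=H$, $u=U$, where $H$ and $U$ are even about $x=\pi/2$, $H$ is $\pi$-periodic and $U(\cdot+\pi,\cdot)=-U$. With $y=H'/\sqrt{1+H'^2}$ and $1\le r\le\infty$,
\begin{gather}
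\|H\|_\infty\le C\theta/a,\qquad\|H'\|_r\le C\theta a^{-1/r},\qquad\|y\|_{H^1(\pi/3,2\pi/3)}\le C\theta,\label{st1}\\
\|U-U_0\|_{H^1}\le C(\theta a^{-1/4}+p),\qquad -a^2\int H=2\sin\theta+s\int U,\label{st2}\\
d:=\int H'\chi_1\ge(c-Ca^{-1/4})\,\theta/a.\label{st3}
\end{gather}
\end{theorem}
\begin{proof}
We look for the trace $W$ of $U$ in the set $\mathscr B$ of real functions which are even about $\pi/2$ and satisfy $\|W-W_0\|_2\le1$.

{\em Step 1.} Let $F(y)=y/\sqrt{1-y^2}$ for $|y|\le y_*:=(1+\sin\theta_*)/2$, and extend $F$ to a $C^1$ function which is affine elsewhere. Then $1\le F'\le C$. The problem
\begin{equation}\label{yeq}
(y'-sW)'=a^2F(y),\qquad y(0)=\sin\theta=-y(\pi)
\end{equation}
is the Euler equation of a strictly convex coercive functional. It has a unique solution in $H^1$, which is odd about $\pi/2$. Put $H=a^{-2}(y'-sW)$. Then $H'=F(y)$ and $-a^2\int H=2\sin\theta+s\int W$. If $|y|\le y_*$, this is a steady solution of \eqref{m3}--\eqref{m4} with $u=W$ and $\vartheta_j=0$.

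Let $y_c$ be the solution for $W=0$. By the maximum principle, on $(0,\pi/2)$,
\begin{equation}\label{yc}
\sin\theta\,\frac{\sinh(Ca(\pi/2-x))}{\sinh(Ca\pi/2)}\le y_c(x)\le e^{-ax}\sin\theta .
\end{equation}
If $y_1,y_2$ correspond to data with $W_1-W_2=W^\flat+W^\sharp$, testing with $y_1-y_2$ gives
\begin{equation}\label{dy}
\|y_1'-y_2'\|_2+a\|y_1-y_2\|_2\le C\theta\big(\|W^\flat\|_2+a^{-1}\|(W^\sharp)'\|_2\big).
\end{equation}
In particular $\|y_1-y_2\|_\infty+\|H_1-H_2\|_{W^{1,\infty}}\le C\e\|W_1-W_2\|_2$. Comparing $y$ with $y_c$, and using \eqref{yc} and $y_c''=a^2F(y_c)$, we obtain $|y|\le y_*$ and \eqref{st1} for every $W\in\mathscr B$.

{\em Step 2.} For $k=\om=0$ the form $\fb$ is coercive on $\sV_0$, since $\nu\ge1$. Let $U$ solve $\fb(U,\phi)=\int\bar\phi$, which is the weak form of \eqref{m1}--\eqref{m2}. By uniqueness $U$ is real and even about $\pi/2$. On the rectangle, the coefficients of $\fb$ and $\fb^0$ differ by $O(|H|+|H'|+p)$. Since $\nabla U_0\in L^4$, we get $\|U-U_0\|_{H^1}\le C(\|H\|_{W^{1,4}}+p)$. Likewise $\|U_1-U_2\|_{H^1}\le C\|H_1-H_2\|_{W^{1,\infty}}$. So the map from $W$ to the trace of $U$ is a contraction of $\mathscr B$. Its fixed point satisfies \eqref{st2}. By elliptic regularity it is smooth away from the junctions.

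{\em Step 3.} Taking $W^\sharp=W_0$ in \eqref{dy} gives $\|y-y_c\|_2\le C\theta a^{-5/4}$. The function $\chi_1=2\chi-1$ has the sign of $y_c$ on $(0,\pi)$ and equals $1$ on $(0,\pi/3)$. Thus $\int F(y_c)\chi_1\ge c\theta/a$ by \eqref{yc}, and \eqref{st3} follows.
\end{proof}

\section{An equivalent eigenvalue problem}\label{s5}
\subsection{Linearization}
The steady solution and the equations are invariant under $(x,j,u)\mapsto(x+\pi,j+1,-u)$. Bloch waves therefore split into modes which this map multiplies by $q=e^{i\pi k}$. By complex conjugation it is enough to take $k\in[0,1]$.

We follow the junctions by a change of variables. Let the perturbed liquid be the image of the steady one under $\mathrm{Id}+e^{\om t}Z$, where
\[
Z=\eta(z)\,(X(x),Y(x)),\qquad X=\xi\chi_k,\quad\xi\in\mathbb C,\qquad Y(x+\pi)=qY(x),
\]
and let the pullback of $u$ be $U+e^{\om t}w$, $w\in\sV_k$. To first order, and up to the factor $e^{\om t}$, we have $h_t=\om(Y-H'X)$ and $u_t=\om(w-Z\cdot\nabla U)$. The weak form of \eqref{m1}--\eqref{m2} then yields
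\begin{equation}\label{P1}
\fb(w,\phi)+\fm(Z,\phi)=\int\big(X'+\om(Y-H'X)\big)\bar\phi,\qquad\phi\in\sV_k.
\end{equation}
The slope of the front varies by $Y'-H'X'$. Set $\gamma=(1+H'^2)^{-3/2}\in[c,1]$. Since $a^2H+sU=y'$ on the front and $\gamma H'=y(1-y^2)$, Equation \eqref{m3} gives, on $(0,\pi)$,
\begin{equation}\label{P2}
LY:=-(\gamma Y')'+a^2Y=\xi r-sw,\qquad r=-\chi_k'y'-\big(y(1-y^2)\chi_k'\big)'.
\end{equation}
By \eqref{st1}, $\|r\|_2\le C\theta$, and $r$ is supported in $[\pi/3,2\pi/3]$. As $X'=0$ near the junctions, continuity of the front and \eqref{m4} give
\begin{equation}\label{P3}
Y(\pi)=qY(0),\qquad Y'(\pi)=qY'(0),\qquad\om\xi=-Y'(0)\cos^2\theta .
\end{equation}
Translation in $x$ provides the solution $k=\om=0$, $\xi=1$, $Y=0$, $w=(\eta-1)U_x$.

\begin{definition}\label{def}
A number $\om$ is an eigenvalue at $k$ if \eqref{P1}--\eqref{P3} has a nonzero solution $(\xi,Y,w)\in\mathbb C\times H^2(0,\pi)\times\sV_k$. The front is stable if the translations are the only solutions with $k\in[0,1]$ and $\Re\om\ge0$. It is unstable if there is an eigenvalue with $\Re\om>0$ at some $k\in[0,1]$.
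\end{definition}

\subsection{Elimination of the front}
Let $\sG_k$ be the inverse of $L$ under the first two conditions in \eqref{P3}. For real $k$ it is self-adjoint and positive. Let $e_0$ solve $Le_0=0$, $e_0(\pi)=1$, $e_0'(\pi)=0$, and set
\begin{equation}\label{Ek}
E_k(x)=\frac{e_0(x)-q^{-1}e_0(\pi-x)}{2(e_0(0)-\cos\pi k)},\qquad I=\int E_1,\qquad\Phi=\int\sG_11 .
\end{equation}
We also fix a real $\psi\in C_c^\infty(0,\pi)$ with $\int\psi=1$.

\begin{lemma}\label{green}
For $k\in[0,1]$ or $|k|\le k_0$,
\begin{gather*}
\|\sG_kf\|_2\le Ca^{-2}\|f\|_2,\qquad\|\sG_kf\|_{W^{1,\infty}}\le Ca^{-1/2}\|f\|_2,\\
(\sG_kf)'(0)\cos^3\theta=\int fE_k,\qquad|E_k(x)|\le C(e^{-cax}+e^{-ca(\pi-x)}).
\end{gather*}
For $k\in[0,1]$ and $\kappa=k-1$,
\begin{gather*}
\|\sG_kf\|_{W^{1,\infty}}\le Ca^{-1}\|f\|_\infty,\qquad\|\sG_kf\|_\infty+a^{-1}\Big|\int f\psi\Big|\le C(\sG_kf,f)^{1/2},\\
|E_k-E_1|\le C|\kappa|E_1,\qquad\|e^{-i\kappa x}\sG_k(e^{i\kappa x}f)-\sG_1f\|_2\le C|\kappa|a^{-2}\|f\|_2.
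\end{gather*}
Moreover, $I\asymp a^{-1}$ and $\Phi\asymp a^{-2}$.
\end{lemma}
\begin{proof}
Let $Y=\sG_kf$. For real $k$ we have $(\sG_kf,f)=\int(\gamma|Y'|^2+a^2|Y|^2)$. Conjugation by $e^{i\kappa x}$, with $\kappa$ real or complex, changes this form by a relative amount $O(|\kappa|)$. This gives the comparison with $\sG_1$ and, in all cases,
\[
a^2\|Y\|_2+a\|Y'\|_2+\|(\gamma Y')'\|_2\le C\|f\|_2 .
\]
The bound by $a^{-1/2}\|f\|_2$ follows by interpolation. The bound by $(\sG_kf,f)^{1/2}$ follows from $\int f\psi=\int(\gamma Y'\psi'+a^2Y\psi)$, and with $f=1$ it shows that $\Phi\ge ca^{-2}$. For real $k$, $Y$ extends to a bounded solution on the line. So $a^2\|Y\|_\infty\le\|f\|_\infty$ by the maximum principle, and Landau's inequality in the variable $\int_0^x\gamma^{-1}$ gives $\|Y'\|_\infty\le Ca^{-1}\|f\|_\infty$.

Since $\gamma$ is even about $\pi/2$, we have $LE_k=0$. Also $E_k(0)-qE_k(\pi)=1$ and $qE_k'(\pi)=E_k'(0)$. Green's formula yields $\int fE_k=\gamma(0)Y'(0)$, and $\gamma(0)=\cos^3\theta$. Finally, $n=-\gamma e_0'/e_0$ solves $n'=n^2/\gamma-a^2$, $n(\pi)=0$. Hence $0\le n\le a$, and $n\ge ca$ on $(0,\pi/2)$. It follows that $e^{-Cax}\le e_0(x)/e_0(0)\le e^{-cax}$, and then that $|e_0(0)-\cos\pi k|\asymp e_0(0)$. The assertions on $E_k$ and $I$ can now be read off \eqref{Ek}.
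\end{proof}

The eigenvalue problem is therefore equivalent to \eqref{P1} together with
\begin{equation}\label{P4}
Y=\sG_k(\xi r-sw),\qquad\om\xi\cos\theta=\int(sw-\xi r)E_k .
\end{equation}

\section{Reduction to scalar equations}\label{s6}
\subsection{An a priori bound}
\begin{prop}\label{high}
There is $M$ such that no eigenvalue at $k\in[0,1]$ satisfies $\Re\om\ge0$ and $|\om|\ge M\sqrt a$.
\end{prop}
\begin{proof}
Consider a solution with such an $\om$, where $M\ge1$, and put
\[
\sE=\|\nabla w\|^2+p(1+|\om|)\|w\|^2+s|\om|(\sG_kw,w),\qquad w_*=\int w\psi .
\]
Then $\|w-w_*\|_2\le C\|\nabla w\|$ and $|w_*|\le Ca(\theta|\om|)^{-1/2}\sE^{1/2}$. Since $\theta/|\om|\le\e$,
\[
N:=\e\|\nabla w\|+\theta|w_*|/a\le C(\e\sE)^{1/2}.
\]
Lemma \ref{green}, applied to $w-w_*$ and to $w_*$, gives $s\|\sG_kw\|_{W^{1,\infty}}\le CN$. By \eqref{P3}, $|\om\xi|\le CN+C\e|\xi|$. Hence
\[
|\om\xi|+\|Z\|_{W^{1,\infty}}\le CN,\qquad\|Z\|_{L^\infty}\le C|\xi|+C(\theta\sE/|\om|)^{1/2}.
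\]
Taking $\phi=w$ in \eqref{P1}, we get
\[
\fb(w,w)+s\om(\sG_kw,w)=-\fm(Z,w)+\xi\int\chi_k'\bar w+\om\xi\int(\sG_kr-H'\chi_k)\bar w .
\]
The left-hand side has modulus at least $c\sE$, by Lemma \ref{coer}. By \eqref{mb}, the first term on the right is at most $C(\sqrt\e+\sqrt p)\sE$. The second is at most
\[
C\sqrt\e\,|\om|^{-1}\big(1+a(\theta|\om|)^{-1/2}\big)\sE\le C(\sqrt\e+M^{-3/2})\sE .
\]
The function $\sG_kr-H'\chi_k$ is $O(\e)$ in $L^2$ and $O(\theta/a)$ in $L^1$, so the third is at most $CN^2\le C\e\sE$. For $M$ large and $\e_0$ small we conclude that $\sE=0$. Then $w$, $\xi$ and $Y$ vanish.
\end{proof}

Put $\om_*=(2I/(\Phi\cos\theta))^{1/2}\asymp\sqrt a$. We fix $M$ so large that also $M\sqrt a\ge2\om_*$, and from now on we assume that $|\om|\le M\sqrt a$.

\begin{lemma}\label{res}
Regard the terms of \eqref{P1} as functionals of $\phi\in H^1$.
\begin{enumerate}[\rm(i)]
\item The terms containing $Y=\sG_kf$ have norm at most $Ca^{-1/2}\|f\|_2$ and, for real $k$, at most $Ca^{-1}\|f\|_\infty$.
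\item If $\xi=1$, $Y=0$ and $w$ is bounded in $C^1$ on the rectangle, the terms of \eqref{P1} differ from those of \eqref{fl} by $O(\rho+\sup_\kappa|\nu(\kappa)-|\kappa||)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The terms in (i) are bounded by $C(\|Y\|_{W^{1,\infty}}+\sqrt a\|Y\|_2)$, and Lemma \ref{green} applies. In (ii), the terms containing $p$ are $O(p\sqrt a)$. The change of domain and the replacement of $U$ by $U_0$ cost $O(\rho)$, as in the proof of \eqref{st2}. Finally, $|\om\int H'\chi_k\bar\phi|\le C\sqrt a\|H'\|_{4/3}\|\phi\|_4\le C\rho\|\phi\|_{H^1}$.
\end{proof}

\subsection{A Lyapunov--Schmidt method near $k=1$}
Near $k=1$ the form $\fb$ is not uniformly coercive, and we treat one mode separately. In this subsection $k\in[1-\kappa_0,1]$, $\Re\om\ge0$, and
\[
\kappa=k-1,\qquad\nu=\nu(\kappa),\qquad\delta=|\nu|,\qquad K=\frac{\cos\theta}{sI}\asymp\frac a\theta,\qquad\tau=\frac\om{\om_*}.
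\]
By \eqref{nu}, $\delta\le C(\kappa_0+\sqrt{\e_0})$ and $|\kappa|+p(1+|\om|)\le C\delta$. The constants here do not depend on $\kappa_0$.

\begin{prop}\label{soft}
If $\kappa_0$ and $\e_0$ are small, the eigenvalues in this range are the zeros of a function $\sD$, holomorphic for $\Re\om>0$, such that
\begin{equation}\label{D}
\sD=\pi K\om_*\nu\tau\,(1+O(\delta+\e))+2(1+\tau^2)+\om_*d\,\tau+O(\delta)+O(\e a^{-1/4}|\tau|).
\end{equation}
Every zero satisfies
\begin{equation}\label{Dre}
c\,a\delta/\e+\om_*d\le C\e a^{-1/4}.
\end{equation}
\end{prop}
\begin{proof}
{\em Step 1.} The function $\Theta=e^{i\kappa x-\nu z}$ solves the equation in the liquid, so that
\[
\fb(\Theta,\phi)=\int(\nu+i\kappa H')e^{i\kappa x-\nu H}\bar\phi .
\]
This equals $\pi\nu(1+O(\delta))$ for $\phi=e^{i\kappa x}$. For $\phi\in\sV_k^\perp$ it is $O(\delta\theta a^{-3/4})\|\phi\|_4$, by \eqref{st1}. We write
\begin{equation}\label{split}
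w=-Kg\Theta+v,\qquad Y=\frac{g\cos\theta}I\,\sG_k\Theta+\sG_k(\xi r-sv),
\end{equation}
with $g\in\mathbb C$ and $v\in\sV_k^\perp$. On $\sV_k^\perp$ the form $\fb$ is coercive, and the terms containing $s\sG_kv$ are an $O(\e)$ perturbation. Hence \eqref{P1}, tested on $\sV_k^\perp$, determines $v$ as a linear function of $(\xi,g)$. In Lemma \ref{res}(ii) the supremum is at most $C(p\sqrt a)^{1/2}\le Ca^{-1/4}$. So Lemmas \ref{flat} and \ref{res} give
\begin{equation}\label{v}
\|v-\xi v_k^0\|_{H^1}\le Ca^{-1/4}|\xi|+C(1+\delta a^{1/4})|g| .
\end{equation}

{\em Step 2.} By Lemma \ref{green}, $\int\Theta E_k=I(1+O(\delta))$, $\int(sv_k^0-r)E_k=O(\theta/a)$ and $\|E_k\|_{4/3}\le Ca^{-3/4}$. The second equation in \eqref{P4} becomes
\[
\om\xi=-g\,(1+O(\delta+\theta a^{-3/4}))+O(\theta/a)\,\xi .
\]
It determines $g$ from $\xi$. Thus a nonzero solution has $\xi\ne0$. We take $\xi=1$ and obtain
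\begin{equation}\label{g}
g=-\om\,(1+O(\delta+\theta a^{-3/4}))+O(\theta/a).
\end{equation}

{\em Step 3.} There remains the solvability condition $\sD=0$, where $\sD$ is the left-hand side minus the right-hand side of \eqref{P1} at $\phi=e^{i\kappa x}$. By \eqref{mb}, \eqref{st1}, \eqref{v} and Lemma \ref{green},
\begin{gather*}
|\fb(v,\phi)|+|\fm(Z,\phi)|\le C\delta(1+a^{1/4}|g|)\le C\delta(1+\e K|g|),\\
\int\chi_k'\bar\phi=-2+O(\delta),\qquad\om\int H'\chi_k\bar\phi=\om d+O(\delta),\\
\int Y\bar\phi=\frac{2g}{\om_*^2}(1+O(\delta+\theta/a))+O(\theta a^{-2}).
\end{gather*}
Therefore
\begin{equation}\label{D0}
\sD=-\pi K\nu g\,(1+O(\delta+\e))+2+\om d-\om\int Ye^{-i\kappa x}+O(\delta).
\end{equation}
Inserting \eqref{g}, and using $|\tau|\le C$ and $\theta a^{-3/4}=\e a^{-1/4}$, we get \eqref{D}.

{\em Step 4.} The first term in \eqref{D} either vanishes or has argument in $[-5\pi/6,5\pi/6]$, by \eqref{nu}. So its distance from $-2$ is at least $1$. Since $\om_*d=O(\e)$, there is no zero with $|\tau|\le1/2$. At any other zero we divide \eqref{D} by $\tau$ and take real parts. As $\Re(\tau+1/\tau)\ge0$, $\Re\nu\ge\delta/\sqrt2$ and $K\om_*\asymp a/\e$, this gives \eqref{Dre}.
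\end{proof}

\subsection{The remaining wave numbers}
We now fix $\kappa_0$ and set $\mathscr K=[0,1-\kappa_0]\cup\{|k|\le k_0\}$. For $k\in\mathscr K$ and small $\e_0$, all the $\nu(\kappa)$ are holomorphic in the whole disc $|\om|\le M\sqrt a$, and $\nu(\kappa)-|\kappa|=O(p\sqrt a)$.

\begin{prop}\label{slow}
For $k\in\mathscr K$ there is exactly one eigenvalue $\om(k)$ in this disc. Its eigenspace is one-dimensional, and
\begin{equation}\label{om}
\om(k)\cos\theta=\int(sw-r)E_k,\qquad\|w-w_k^0\|_{H^1}\le C\rho .
\end{equation}
It is real for real $k$. For $|k|\le k_0$ it is holomorphic and even, and $\om(0)=0$.
\end{prop}
\begin{proof}
Now $\fb$ is uniformly coercive on $\sV_k$. By Lemmas \ref{flat} and \ref{res}, Equation \eqref{P1} with $Y=\sG_k(\xi r-sw)$ has the unique solution $\xi w_{k,\om}$. Here $w_{k,\om}$ is holomorphic in the parameters and within $C\rho$ of $w_k^0$. The eigenvalues are the roots of $\om\cos\theta=\int(sw_{k,\om}-r)E_k$. The right-hand side is $O(\e)$, so by Rouch\'e's theorem there is exactly one root, which is simple. The symmetry $(x,u)\mapsto(-x,-u)$ gives $\om(-k)=\om(k)$, and conjugation gives $\om(-k)=\overline{\om(k)}$ for real $k$. Translation gives $\om(0)=0$.
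\end{proof}

\section{Location of the eigenvalues and proof of the main result}\label{s7}
We shall use the following consequence of the maximum principle. If a function is $O(\varrho)$ on $\mathscr K$, is holomorphic for $|k|\le k_0$ and vanishes to second order at $0$, then it is $O(\varrho k^2)$ on $[0,1-\kappa_0]$.

\subsection{Large gradients}
\begin{prop}\label{large}
If $a$ is large enough, the front is stable.
\end{prop}
\begin{proof}
For large $a$, \eqref{st3} gives $\om_*d\ge c\e$, which contradicts \eqref{Dre}. By Proposition \ref{high} it remains to consider $\om(k)$. In \eqref{om} we have $\int rE_k=O(\theta e^{-ca})$ and
\[
\Big|\int(w-w_k^0)E_k\Big|\le\|w-w_k^0\|_8\|E_k\|_{8/7}\le Ca^{-9/8}.
\]
Since $w_k^0$ is bounded in $C^1$ and $w_k^0(\pi,0)=-qw_k^0(0,0)$, Formula \eqref{Ek} gives $\int w_k^0E_k=Iw_k^0(0,0)+O(a^{-2})$. Thus $K\om(k)=w_k^0(0,0)+O(a^{-1/8})$ on $\mathscr K$. By \eqref{w00} and the remark above,
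\[
K\om(k)\le-(4/\pi-Ca^{-1/8})\,k^2,\qquad0\le k\le1-\kappa_0 .\qedhere
\]
\end{proof}

\subsection{Small contact angles}
In this subsection $a\le a^*$, and the constants may depend on $a^*$. Let $L_0=-\partial_x^2+a^2$ and define $H_0$ by
\[
L_0H_0=-\mu W_0,\qquad H_0'(0)=1=-H_0'(\pi).
\]
By \eqref{st1}, \eqref{st2} and \eqref{yeq}, $y=\theta H_0'+O(\theta(\theta+p))$ in $H^1$ and $\gamma=1+O(\theta^2)$. So $\sG_k$ and $E_k$ differ by $O(\theta^2)$ from their counterparts $\sG_k^0$, $E_k^0$ for $L_0$, where $e_0=\cosh a(\pi-x)$. Differentiating the equation of $H_0$, we find
\begin{equation}\label{r0}
r-s\chi_kW_0'=\theta L_0(H_0'\chi_k)+O(\theta(\theta+p))\quad\text{in }L^2.
\end{equation}
Green's formula gives, for $\kappa\in k+1+2\mathbb Z$,
\begin{gather}
\int L_0(H_0'\chi_k)E_k^0=H_0''(0)+\frac{a\sinh\pi a}{\cosh\pi a-\cos\pi k},\label{G1}\\
\int e^{i\kappa x}E_k^0=\frac{a\sinh\pi a-\kappa\sin\pi k}{(a^2+\kappa^2)(\cosh\pi a-\cos\pi k)}.\label{G2}
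\end{gather}
Moreover $H_0''(0)=a^2H_0(0)$. Testing the equation of $H_0$ with $E_1^0=\frac{\cosh a(x-\pi/2)}{2\cosh(\pi a/2)}$, we obtain
\begin{equation}\label{H0}
-t_aH_0''(0)=1+\mu\int W_0E_1^0=1+\frac{4\mu}\pi\sum_{m\ge1\text{ odd}}\frac1{m(a^2+m^2)}.
\end{equation}

\begin{prop}\label{long}
For $0\le k\le1-\kappa_0$,
\[
\frac{\om(k)}\theta=\frac{1-\cos\pi k}{t_a(\cosh\pi a-\cos\pi k)}\Big(1-\frac{4\Lambda^2R(a,k)}{7\zeta(3)}\Big)+O((\theta+p)k^2).
\]
\end{prop}
\begin{proof}
The trace of $w_k^0$ is $\chi_kW_0'+u_k$. By \eqref{om} and \eqref{r0}--\eqref{G2}, $\om(k)/\theta=\sigma(k)+O(\theta+p)$ on $\mathscr K$, where
\begin{equation}\label{sig}
\sigma(k)=-H_0''(0)-\frac1{\cosh\pi a-\cos\pi k}\Big(a\sinh\pi a+\frac{2\mu}\pi\sum_\kappa\frac{a\sinh\pi a-\kappa\sin\pi k}{|\kappa|(a^2+\kappa^2)}\Big).
\end{equation}
Lemma \ref{A1} identifies $\sigma$ with the stated main term. Both $\sigma$ and $\om$ vanish to second order at $0$, which gives the factor $k^2$ in the error.
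\end{proof}

We turn to $k$ near $1$. Put $Y^0=\sG_1^01=(1-2E_1^0)/a^2$. Since $\int E_1^0=t_a$ and $\int Y^0=2t_a/\om_a^2$, we have $I=t_a+O(\theta^2)$ and $\om_*=\om_a+O(\theta^2)$.

\begin{lemma}\label{fine}
In the setting of Proposition \ref{soft}, assume that $\delta=O(\theta^2)$ and $\om=\pm i\om_a+O(\theta)$. Then, with a bounded real number $\varpi=\varpi(a,\mu)$,
\begin{equation}\label{Df}
\frac{\om_a^2}{2\om}\,\sD=\om+\frac{\om_a^2}\om+\frac{\pi\om_a^2}{2\mu t_a}\,\frac\nu\theta-\theta(\mu\beta-\alpha)+\theta\varpi\om+O(\theta^2).
\end{equation}
\end{lemma}
\begin{proof}
Here $|\kappa|+p=O(\theta^2)$. So $k$, $e^{i\kappa x}$ and the trace of $\Theta$ can be replaced by $1$ at a cost $O(\theta^2)$. By \eqref{g} and \eqref{split}, $g=-\om+O(\theta)$, and $Y=-\om Y^0/t_a+O(\theta)$ in $W^{1,\infty}$. Up to $O(\theta)$ in $H^1$, the function $v$ is therefore the sum of the solutions of three flat problems on $\sV_1^\perp$.
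\begin{enumerate}[\rm(a)]
\item The terms of \eqref{P1} containing $X$ give $v_1^0$. Its trace is $\chi_1W_0'-\frac2\pi\sum_{n\ge1}n^{-1}\cos2nx$, up to a constant.
\item The term $\om\int Y\bar\phi$ has the Neumann data $\om_a^2Y^0/t_a$. To get the trace of the solution, one drops the mean and divides the coefficient of $\cos2nx$ by $2n$. Here $\int Y^0\cos2nx=-2t_a/(a^2+4n^2)$.
\item The term $\fm^0((0,\eta Y),\phi)$ gives $\om\tilde v$, where $\tilde v$ is real and independent of $\om$.
\end{enumerate}
By \eqref{r0}, the function $f=r-sw$ thus has the form
\[
f=f_0+\theta\big(L_0(H_0'\chi_1)-\mu\tilde u-\mu\om\tilde v\big)+O(\theta^2)\quad\text{in }L^2,
\]
where $f_0$ is a bounded constant and
\[
\tilde u=-\frac2\pi\sum_{n\ge1}\Big(1+\frac{\om_a^2}{a^2+4n^2}\Big)\frac{\cos2nx}n .
\]
By \eqref{P4} and the symmetry of $\sG_1^0$, we have $-\om=\int fE_1^0+O(\theta^2)$ and $\int Y=\int fY^0+O(\theta^2)$. Set $J=E_1^0-\frac12\om_a^2Y^0$. Since $K\nu=O(\theta)$, Formula \eqref{D0} becomes
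\[
\frac{\om_a^2}{2\om}\,\sD=\frac{\pi\om_a^2}{2\mu t_a}\,\frac\nu\theta+\frac{\om_a^2}\om+\om+\frac{\theta\om_a^2}2\int H_0'\chi_1+\int fJ+O(\theta^2).
\]
The constant $f_0$ drops out because $\int J=0$. Green's formula gives $\int L_0(H_0'\chi_1)Y^0=\int H_0'\chi_1-2t_a$. Using \eqref{G1} and the identity $t_a(a^2+\om_a^2)=\pi\om_a^2/2$, we obtain
\begin{gather*}
\int L_0(H_0'\chi_1)J+\frac{\om_a^2}2\int H_0'\chi_1=H_0''(0)+\frac{\pi\om_a^2}2,\\
\int J\cos2nx=\frac\pi2\,\frac{\om_a^2}{a^2+4n^2}.
\end{gather*}
By \eqref{H0}, $H_0''(0)+\pi\om_a^2/2-\mu\int\tilde uJ=\alpha-\mu\beta$. This proves \eqref{Df} with $\varpi=-\mu\int\tilde vJ$.
\end{proof}

\begin{prop}\label{osc}
Let $\theta$ be small, depending on $\delta_*$. If $\Omega\le-\delta_*$, there is no eigenvalue with $\Re\om\ge0$ at any $k\in[1-\kappa_0,1]$. If $\Omega\ge\delta_*$, there is an eigenvalue $\om=i\om_a+O(\theta)$ with $\Re\om>0$ at $k=1$.
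\end{prop}
\begin{proof}
Let $\om$ be an eigenvalue with $\Re\om\ge0$. By \eqref{Dre}, $\delta=O(\theta^2)$, and then \eqref{D} gives $1+\tau^2=O(\theta)$. So Lemma \ref{fine} applies, and $p=O(\theta^4)$ by \eqref{nu}. Now $\Re(\om+\om_a^2/\om)\ge0$, $\Re\om=O(\theta)$, and
\[
\Re\nu\ge\Re\sqrt{p\om}\ge\sqrt{p|\om|/2}=\sqrt{p\om_a/2}+O(\theta^3).
\]
The real part of \eqref{Df} yields $\Omega\ge-C\theta$. This proves the first claim.

If $\Omega\ge\delta_*$, then $p=O(\theta^4)$. Take $k=1$ and $\om=i\om_a+\theta\sigma$, with $\sigma$ bounded and $\Re\sigma>0$. Then $\nu=\sqrt{ip\om_a}+O(\theta^3)$. The right-hand side of \eqref{Df} equals $2\theta(\sigma-\sigma_0)+O(\theta^2)$, where $\sigma_0$ is bounded, independent of $\sigma$, and $\Re\sigma_0=\Omega/2$. Rouch\'e's theorem provides a zero in the disc $|\sigma-\sigma_0|<\delta_*/4$.
\end{proof}

\subsection{Proof of Main Theorem}
The front is the one of Theorem \ref{steady}. By \eqref{st2}, its mean undercooling is
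\[
-\frac{G\ell}\pi\int H=\frac{4\Gamma\sin\theta}\lambda\Big(1+\frac\mu2\int U\Big)=\frac{K_2}\lambda\big(1+\Lambda^2+O(\theta a^{-1/4}+p)\big),
\]
which is (i). Part (ii) is Proposition \ref{large}.

For (iii), Lemma \ref{A2} gives $R(a,k)\ge R(a,0)$. If $\Lambda\ge\Lambda_c(a)+\delta_*$, Proposition \ref{long} then shows that $\om(k)<0$ for $0<k\le1-\kappa_0$. If $\Lambda\le\Lambda_c(a)-\delta_*$, it shows that $\om(k)>0$ for small $k>0$. Propositions \ref{high}, \ref{slow} and \ref{osc} account for all the other eigenvalues with $\Re\om\ge0$. The last sentence of the theorem is contained in Lemma \ref{A2}.\qed

\begin{rem}\rm
In physical units, Proposition \ref{long} says that long modulations of the spacing have the diffusion coefficient
\[
\frac{\pi\theta V\lambda}{4t_a(\cosh\pi a-1)}\Big(\frac{\Lambda^2}{\Lambda_c(a)^2}-1+O(\theta+p)\Big).
\]
Its leading term as $a\to0$ is Langer's coefficient $(V\lambda/G)\,d\Delta T_{\rm JH}/d\lambda$, which vanishes at $\Lambda=1$. By \eqref{exp} below, what remains at $\Lambda=1$ is $(0.1236\ldots)\,\theta V\lambda$. The empirical fit in \cite{A02}, made at finite angles, is $0.15\,V\lambda$ there.
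\end{rem}

\appendix
\section{The threshold functions}
We abbreviate $c_b=\cosh\pi b$ and $\varsigma=\cos\pi k$.

\begin{lemma}\label{A1}
For $0\le k<1$, the function \eqref{sig} satisfies
\[
t_a(c_a-\varsigma)\sigma(k)=(1-\varsigma)\Big(1-\frac{2\mu}\pi R(a,k)\Big).
\]
\end{lemma}
\begin{proof}
Set
\[
A(k)=\sum_\kappa\frac1{|\kappa|(a^2+\kappa^2)},\qquad B(k)=-\sum_\kappa\frac\kappa{|\kappa|(a^2+\kappa^2)}.
\]
By \eqref{H0} and $t_a\,a\sinh\pi a=c_a-1$, the identity holds with $R$ replaced by
\begin{equation}\label{Rs}
\frac{(c_a-1)(A(k)-A(0))+t_aB(k)\sin\pi k}{1-\varsigma}-A(0).
\end{equation}
We insert $|\kappa|^{-1}=\frac2\pi\int_0^\infty(b^2+\kappa^2)^{-1}db$, and use partial fractions and the classical (symmetric) sums
\[
\frac2\pi\sum_\kappa\frac1{b^2+\kappa^2}=t_b+\frac{(1-\varsigma)t_b}{c_b+\varsigma},\qquad\frac2\pi\sum_\kappa\frac\kappa{b^2+\kappa^2}=-\frac{\sin\pi k}{c_b+\varsigma}.
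\]
Then \eqref{Rs} is the integral over $b>0$ of $(b^2-a^2)^{-1}$ times
\begin{multline*}
(c_a-1)\Big(\frac{t_a}{c_a+\varsigma}-\frac{t_b}{c_b+\varsigma}\Big)+t_a(1+\varsigma)\Big(\frac1{c_a+\varsigma}-\frac1{c_b+\varsigma}\Big)-t_a+t_b\\
=\frac{t_b(c_b-c_a)-(1+\varsigma)(t_a-t_b)}{c_b+\varsigma}.
\end{multline*}
This is \eqref{R}.
\end{proof}

\begin{lemma}\label{A2}
The function $R(a,k)$ is strictly increasing in $a>0$ and in $k\in[0,1)$, and tends to $+\infty$ as $a\to+\infty$. As $a\to0$,
\begin{equation}\label{exp}
\Lambda_c(a)^{-2}=1+\Big(\frac{93\zeta(5)}{28\zeta(3)}-\frac{\pi^2}6\Big)a^2+O(a^4).
\end{equation}
Moreover, $\alpha>2/\pi$ and $\mu\beta<2\Lambda^2/\pi$.
\end{lemma}
\begin{proof}
Put
\[
P=\frac{c_b-c_a}{b^2-a^2},\qquad Q=\frac{t_a-t_b}{b^2-a^2}=\frac2\pi\sum_{m\text{ odd}}\frac1{(a^2+m^2)(b^2+m^2)} .
\]
The power series of $\cosh$ shows that $P$ is positive and increases strictly to $+\infty$ with $a$, while $Q$ is positive and decreasing in $a$. The integrand in \eqref{R} is
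\[
\frac{t_bP-(1+\varsigma)Q}{c_b+\varsigma}=-Q+\frac{t_bP+(c_b-1)Q}{c_b+\varsigma}.
\]
The first expression gives the behaviour in $a$, and the second the monotonicity in $k$. By \eqref{Rs},
\[
R(a,0)=\pi^{-2}(c_a-1)A''(0)+2\pi^{-1}t_aB'(0)-A(0).
\]
With $Z_n=(1-2^{-n})\zeta(n)$, this is $2Z_3+(6Z_5-\pi^2Z_3/3)a^2+O(a^4)$, whence \eqref{exp}. Next,
\[
\alpha-\frac2\pi=\frac{4t_a^2-\pi^2\cosh^{-2}(\pi a/2)}{\pi t_a(\pi-2t_a)}>0,
\]
because $\sinh(\pi a/2)>\pi a/2$. Finally, $\beta<\int W_0E_1^0\big/\int E_1^0$ by \eqref{H0}. Both $W_0$ and $E_1^0$ are even about $\pi/2$, and on $(0,\pi/2)$ the first increases while the second decreases. Chebyshev's integral inequality gives $\beta<\frac1\pi\int W_0=7\zeta(3)/\pi^2$, that is, $\mu\beta<2\Lambda^2/\pi$.
\end{proof}

\end{document}
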